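\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator*{\avg}{avg}

\title{Arbitrarily large irreducible geodesic nets on four points in space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any four non-coplanar points of $\R^3$ bound irreducible geodesic nets with arbitrarily many balanced vertices. If edges of multiplicity two are allowed, three points in the plane are enough. These results answer three questions of Nabutovsky and Parsch, including their problem on the regular tetrahedron.
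\end{abstract}

\section{Introduction}

The problem of joining finitely many points by a network in equilibrium is as old as Fermat and Gauss. A \textit{geodesic net} with boundary in a finite set $S\subset\R^n$ is a finite embedded graph with straight edges such that the unit vectors along the edges add up to zero at every vertex outside $S$. These vertices are called \textit{balanced}. If the edges may carry positive integer multiplicities, one speaks of a \textit{geodesic multinet}. Multinets are the integral one-dimensional varifolds that are stationary away from $S$ and have finitely many edges; see Allard--Almgren~\cite{AllardAlmgren}.

A basic question is how many balanced vertices a given boundary allows. For boundary vertices of degree one it was raised by Gromov~\cite{Gromov} and studied by Memarian~\cite{Memarian}. Without any restriction on degrees, Parsch~\cite{ParschThree} proved that a geodesic net with three boundary vertices has at most one balanced vertex. With four boundary vertices one can create new vertices by overlaying nets, so attention turned to \textit{irreducible} nets, those with no proper subnet. In the plane, Parsch~\cite{ParschFour} found an irreducible net with four boundary and $16$ balanced vertices, and Parsch--Zhang~\cite{ParschZhang} recently reached $25$. Nabutovsky--Parsch~\cite{NabutovskyParsch} constructed arbitrarily large planar multinets with $14$ boundary vertices and gave numerical evidence that they have multiplicity one.

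Less is known in space. On the vertices of a regular tetrahedron, Nabutovsky and Parsch exhibit trees with one or two balanced vertices and a reducible net with seven. They ask whether the irreducible nets on these four points have a bounded number of balanced vertices, and suggest that the answer may be yes (Problem~3.2.3 in~\cite{NabutovskyParsch}).

Multiplicities change the picture even for three points. Nested triangles give arbitrarily large multinets with three boundary vertices (Example~3.1.1 in~\cite{NabutovskyParsch}), but the multiplicities tend to infinity, and the construction given there requires special angles. This led to two further questions. Do the triples of points that bound arbitrarily large multinets form a set of measure zero (Problem~3.1.3)? Does a bound on the multiplicities imply a bound on the number of balanced vertices (Problem~3.1.4)?

We call a balanced vertex a \textit{branch point} if it is not merely a crossing of straight segments. For an integer $m\ge 2$ put
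\[
\varphi_m=\pi-4\arcsin\frac1{2m}.
\]
Thus $\varphi_2>122^\circ$, and $\varphi_m\to\pi$ as $m\to\infty$.

\medskip
\textbf{Main Theorem.} Let $N$ be a positive integer.
\begin{enumerate}
\item[(i)] Let $n\ge3$, let $S\subset\R^n$ be a finite set not contained in a hyperplane, and let $U\subset\conv S$ be a nonempty open set. There is an irreducible geodesic net with boundary in $S$ that has at least $N$ branch points and whose balanced vertices all lie in $U$.
\item[(ii)] Let $m\ge2$, and let $S\subset\R^2$ be the set of vertices of a triangle whose angles are less than $\varphi_m$. There is an irreducible geodesic multinet with boundary $S$, with multiplicities at most $m$, and with at least $N$ branch points.
\end{enumerate}

Part (i) answers Problem~3.2.3 in the negative. Part (ii) applies to every triangle when $m$ is large, and to every acute triangle when $m=2$, so it answers Problems~3.1.3 and~3.1.4 in the negative. By Parsch's theorem, four points in (i) and multiplicity two in (ii) are the least possible. We do not treat nets of multiplicity one on four coplanar points (Conjecture~3.2.2 in~\cite{NabutovskyParsch}).

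\medskip
\textbf{Outline.}
Section~\ref{sec-2} contains the definitions and two lemmas. Section~\ref{sec-3} proves the theorem in two parts. We first build, in a small ball, a finite system of segments and of tripods attached to $S$ that is in equilibrium for some positive real weights. Here we use the duality between stresses and infinitesimal motions that is standard for cable frameworks~\cite{RothWhiteley,BMMS}. A small perturbation makes the weights rational, and hence integer, as in Talipov's construction of closed nets~\cite{Talipov}. The resulting multiplicities are huge, and the second part removes them. Each node is replaced by many nearby vertices, most of which are strung on long zigzag chains whose ends are pushed in opposite directions. The chains are weakly coupled, as in the anti-integrable limit of Aubry--Abramovici~\cite{AubryAbramovici}. Monotonicity along a chain separates the edges that come from the same segment, and a generic choice of the lengths of the chains separates all the others.

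\section{Geodesic nets}\label{sec-2}

Let $n\ge2$ and let $S\subset\R^n$ be finite.

\begin{definition}
A \textit{geodesic multinet} with boundary in $S$ is a finite graph embedded in $\R^n$ with straight edges, with a multiplicity $\mu(E)\in\Z_{>0}$ on each edge $E$, such that every vertex $v\notin S$ has degree at least $3$ and
\begin{equation}\label{eq:balance}
\sum_{E\ni v}\mu(E)\,\nu_E(v)=0 .
\end{equation}
Here $\nu_E(v)$ is the unit vector pointing from $v$ along $E$. It is a \textit{geodesic net} if $\mu\equiv1$.
\end{definition}

\begin{definition}
A vertex $v\notin S$ is a \textit{crossing} if its edges form opposite pairs of equal multiplicity, and a \textit{branch point} otherwise. A nonempty multinet is \textit{irreducible} if $0$ and $\mu$ are the only integer functions $0\le\mu'\le\mu$ that satisfy~\eqref{eq:balance} at all vertices outside $S$.
\end{definition}

An irreducible multinet with a balanced vertex is connected and has no edge between two points of $S$, as required in~\cite{NabutovskyParsch}. A multinet lies in the convex hull of the points of $S$ that it contains. So if $S$ spans a simplex and the multinet meets its interior, then every point of $S$ is a boundary vertex.

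The next lemma lets us ignore irreducibility from now on. It rests on the familiar convexity of length for a fixed graph~\cite{IvanovTuzhilin}.

\begin{lemma}\label{lem:irreducible}
Let $\mathcal N$ be the class of multinets with boundary in $S$, multiplicities at most $m$, and balanced vertices in a given set $U$. If members of $\mathcal N$ can have arbitrarily many edges ending in $S$, then irreducible members of $\mathcal N$ can have arbitrarily many branch points.
\end{lemma}

\begin{proof}
Suppose that the irreducible members have a bounded number of branch points. If we continue their edges straight through the crossings, they become drawings of finitely many abstract weighted graphs, with some vertices fixed in $S$. For each such graph the weighted length is a convex function of the positions of the other vertices, and a balanced drawing minimizes it. On the segment between two minimizers the total length is constant, so the length of each edge is an affine function. Hence corresponding edges of the two drawings are parallel. It follows that the edges of irreducible members have only finitely many directions.

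Every member of $\mathcal N$ is a sum of irreducible members, once we erase vertices of degree two in the summands. So its edges have directions in the same finite set. This bounds the number of edges at each point of $S$.
\end{proof}

\begin{definition}
Let $y,z\notin S$ be distinct points. A \textit{link} with \textit{feet} $y,z$ is one of the following:
\begin{itemize}
\item the segment $[y,z]$ with multiplicity one;
\item a \textit{tripod}: three pairwise non-parallel segments joining a \textit{center} $o$ to a point $A\in S$, to $y$ and to $z$, with multiplicities $\mu_0,\mu_1,\mu_2\in\Z_{>0}$, and balanced at $o$. The segment $[o,A]$ is its \textit{spoke}.
\end{itemize}
The segment of a link that ends at a foot is the \textit{leg} at that foot.
\end{definition}

The center of a tripod is the nondegenerate minimum of $\mu_0|o-A|+\mu_1|o-y|+\mu_2|o-z|$. So a link $\theta$ persists when its feet move a little, with the same $A$ and the same multiplicities, and it depends real analytically on the feet. Its weighted length $c_\theta(y,z)$ is analytic and convex. The gradient $\nabla_yc_\theta$ is minus the contribution of the leg at $y$ to~\eqref{eq:balance}. We say that a segment \textit{turns} under a variation if the derivative of its unit direction is nonzero.

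\begin{lemma}\label{lem:link}
Let $\theta$ be a link.
\begin{enumerate}
\item[(a)] A variation of the feet lies in the kernel of $\Hess c_\theta$ if and only if no segment of $\theta$ turns.
\item[(b)] If one foot is fixed and the velocity of the other is not parallel to its leg, then every segment of $\theta$ turns.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell_i$ and $\nu_i$ be the lengths and unit directions of the segments. The second derivative of $c_\theta$ along a variation is $\sum\mu_i\ell_i|\dot\nu_i|^2$, which gives (a). Part (b) is clear for a single segment.

For a tripod, direct the $\nu_i$ away from $o$, let $y$ have velocity $Y$, and denote by $\perp$ the component normal to the plane of the tripod. The relation $\sum\mu_i\dot\nu_i=0$ gives
\[
\dot o^\perp=\frac{\mu_1/\ell_1}{\sum\mu_i/\ell_i}\,Y^\perp .
\]
The factor lies in $(0,1)$, so all three segments turn if $Y^\perp\ne0$. If $Y^\perp=0$, the variation takes place in the plane. The angles at $o$ are determined by the multiplicities, so the three segments have the same angular velocity. If it is zero, then $\dot o$ is parallel to both $\nu_0$ and $\nu_2$. Then $\dot o=0$, and $Y$ is parallel to $\nu_1$.
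\end{proof}

\begin{definition}
A \textit{frame} is a finite non-collinear set $V$ of \textit{nodes} together with a finite family of links with feet in $V$ that includes all segments between nodes. It \textit{lies in} a ball if its nodes and the centers of its tripods do. It is \textit{taut} if for every nonzero $X\in(\R^n)^V$ there is a link $\theta$ with $dc_\theta(X)>0$.
\end{definition}

By the separation theorem, a frame is taut if and only if every vector of $(\R^n)^V$ is a nonnegative combination of the gradients $\nabla c_\theta$. This property survives small changes of the gradients. It also gives weights $w_\theta>0$ with $\sum w_\theta\nabla c_\theta=0$: apply it to the vector $-\sum\nabla c_\theta$.

\section{Proof of Main Theorem}\label{sec-3}

\begin{proposition}\label{prop:frame}
Let $S=\{A_1,\dots,A_r\}$, and let $O\notin S$ be an interior point of $\conv S$. Suppose that either $n\ge3$ and $m=1$, or $n=2$, $r=3$, $m\ge2$ and all angles $A_iOA_j$ are less than $\varphi_m$. Then every ball centered at $O$ contains a taut frame with multiplicities at most $m$.
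\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
Put $e_i=(A_i-O)/|A_i-O|$. These vectors span $\R^n$ and satisfy a linear relation with all coefficients positive. A \textit{model tripod} is defined like a tripod, except that its spoke is a ray in one of the directions $e_i$. If $\nu_1,\nu_2$ point from its center to its feet $y,z$, we define its derivative on $X$ to be $\mu_1\nu_1\cdot X_y+\mu_2\nu_2\cdot X_z$. By the implicit function theorem, for small $\rho>0$ the points $O+\rho y$ and $O+\rho z$ are the feet of a true tripod attached to $A_i$. As $\rho\to0$, its center tends to $O$ and its gradient tends to $(\mu_1\nu_1,\mu_2\nu_2)$. So it suffices to find a taut frame made of segments and model tripods.

The set of nodes $V$ will depend on a large integer $k$, and constants $C$ will not. It will be uniformly bounded, with $\avg_{x\in V}x=0$ and $Q:=\avg_{x\in V}x\otimes x\ge C^{-1}I$. Suppose that every link has nonpositive derivative on $X$. We must show that $X=0$ if $k$ is large. Put
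\[
\|X\|=\avg_x|X_x|,\qquad D=-\avg_xX_x\cdot x,\qquad \sigma(x,y)=(X_x-X_y)\cdot(x-y).
\]
The segments give $\sigma\le0$, so $\avg_{x,y}|\sigma|=2D$. We also have
\[
\avg_y\sigma(x,y)\,y=Q\bigl(F(x)-X_x\bigr),\qquad\text{where}\quad F(x)=Q^{-1}\avg_y\bigl(X_y\cdot(y-x)\bigr)\,y .
\]
Thus $F$ is an affine vector field with coefficients at most $C\|X\|$, and
\begin{equation}\label{eq:affine}
\|X-F\|\le CD .
\end{equation}

\textbf{Case 1.} Suppose $n\ge3$. Choose two-dimensional subspaces $\Pi_i\subset e_i^\perp$ that together span $\R^n$. For example, if $e_1,\dots,e_n$ is a basis, let $\Pi_i$ contain the dual basis vector with index $i+1$ modulo $n$, for $i\le n$. Let $V_i\subset\Pi_i$ be the vertex set of a regular $k$-gon centered at $0$ with radius in $[1,2]$, and let
\[
V=V_1+\dots+V_r .
\]
For generic radii the $k^r$ sums are distinct. The mean of $V$ is zero, and $Q$ is at least half the sum of the orthogonal projections onto the $\Pi_i$.

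Fix $i$. For $x\in V$ let $x'$ be obtained by moving the $i$th summand to the next vertex of $V_i$, and let $\tau(x)=(x'-x)/|x'-x|$. Since $\tau(x)\perp e_i$, the points $x,x'$ are the feet of a model tripod with unit multiplicities and
\[
\nu_1=-\tfrac12e_i-\tfrac{\sqrt3}2\tau(x),\qquad \nu_2=-\tfrac12e_i+\tfrac{\sqrt3}2\tau(x).
\]
We include all these tripods in the frame. Let $f$ be an affine function with bounded coefficients that is nonnegative on $V$. Multiply the derivative of the tripod on $x,x'$ by $f(x)$ and average over $x$. Since $f$ and $\tau$ change by $O(1/k)$ from $x$ to $x'$, the coefficient of $X_x$ is $-f(x)e_i+O(1/k)$. Hence
\[
\avg_x f(x)\,e_i\cdot X_x\ge-C\|X\|/k .
\]
Any affine vector field $H$ with coefficients at most $1$ can be written as $\sum f_ie_i$ with such functions $f_i$, by adding a multiple of the positive relation among the $e_i$. Applying this to $\pm H$ gives $|\avg H\cdot X|\le C\|X\|/k$.

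The choice $H(x)=x$ gives $D\le C\|X\|/k$. Taking for $H$ a multiple of $F$ and using~\eqref{eq:affine}, we get
\[
\avg|F|^2=\avg F\cdot X+\avg F\cdot(F-X)\le C\|X\|^2/k .
\]
Therefore $\|X\|\le Ck^{-1/2}\|X\|$, and $X=0$ for large $k$.

\medskip
\textbf{Case 2.} Suppose $n=2$. Let $J$ be the rotation by $\pi/2$, and put $x(s)=(\cos s,\sin s)$ and $\tau(s)=Jx(s)$. The nodes are the points $x(s_j)$, where $s_j=2\pi j/k$. Let $I_i$ be the open arc of those $s$ for which the angle between $x(s)$ and $e_i$ is less than $\varphi_m/2$.

Fix $i$, measure arguments from $e_i$, and put $\gamma=2\arcsin(1/2m)$, so that $\varphi_m/2=\pi/2-\gamma$. The unit vectors
\[
\nu_1=(-\cos\gamma,\sin\gamma),\qquad \nu_2=-\bigl(\sin\tfrac\gamma2,\cos\tfrac\gamma2\bigr)
\]
satisfy $me_i+m\nu_1+\nu_2=0$. Two points $y,z$ are the feet of a model tripod with these directions whenever $y-z$ is a positive combination of $\nu_1$ and $-\nu_2$. For $y=x(s_{j+1})$ and $z=x(s_j)$ this means that $s_{j+1/2}\in(-\gamma/2,\pi/2-\gamma)$. The mirror image of this tripod is available on $(-\pi/2+\gamma,\gamma/2)$, and the two arcs cover $I_i$. We include all these tripods in the frame.

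Suppose that there is an $X$ as above with $\|X\|=1$ for infinitely many $k$. Along a subsequence, the vector measures $k^{-1}\sum_jX_{x(s_j)}\delta_{s_j}$ converge weakly to a measure $\Xi$ on the circle. We sum the derivatives of the tripods with smooth weights as in Case~1, using a partition of unity for the two arcs. This gives
\begin{equation}\label{eq:spokes}
\int f\,e_i\cdot d\Xi\ge0\qquad\text{for all }0\le f\in C_c^\infty(I_i).
\end{equation}
The side $[x(s_j),x(s_{j+1})]$ has direction $\tau(s_{j+1/2})$. Summing the derivatives of the sides by parts gives
\begin{equation}\label{eq:rim}
\int(f\tau)'\cdot d\Xi\ge0\qquad\text{for all smooth }f\ge0 .
\end{equation}
For $f=1$ the left side equals $\lim D$, since $\tau'=-x$.

Consider the triangle $\{z:z\cdot e_i\le1\text{ for all }i\}$. The vertex between its $i$th and $j$th sides lies on the bisector of $e_i$ and $e_j$. By our assumption on the angles, the argument of this vertex belongs to $I_i\cap I_j$. Round off the three vertices slightly to get a smooth convex curve $z(s)=h(s)x(s)$ with $h>0$. Its outward normal $-Jz'$ has the form $\sum f_ie_i$, where $0\le f_i\in C_c^\infty(I_i)$ and $f_i\not\equiv0$. Since $Jz=h\tau$, inequality~\eqref{eq:rim} for $h-\min h$ and inequality~\eqref{eq:spokes} give
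\[
0\le(\min h)\lim D\le\int(h\tau)'\cdot d\Xi=-\sum_i\int f_i\,e_i\cdot d\Xi\le0 .
\]
Thus $D\to0$, and each integral on the right is zero. By~\eqref{eq:affine}, along a further subsequence $F$ converges to a nonzero affine field $F_\infty$, and $d\Xi=F_\infty(x(s))\,ds/2\pi$. The affine function $e_i\cdot F_\infty$ is nonnegative on $x(I_i)$ by~\eqref{eq:spokes}, so it vanishes on an arc where $f_i>0$. It therefore vanishes identically. This holds for each $i$, so $F_\infty=0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:split}
Let $\cB$ be an open ball disjoint from $S$ that contains a taut frame with multiplicities at most $m$. For every $N$ there is a finite family of segments with multiplicities at most $m$ such that:
\begin{itemize}
\item each segment has one end in $\cB$ and the other in $\cB\cup S$, and at least $N$ of them end in $S$;
\item at each point of $\cB$, the segments ending there satisfy~\eqref{eq:balance};
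\item no two segments lie on the same line.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
All perturbations below are small enough to keep feet and centers in $\cB$. We write $\theta\colon a\to b$ for a link with an ordering of its feet. Sums over such symbols count each link in both orders. For a vector $v\ne0$, let $P_v$ be the orthogonal projection onto $v^\perp$.

\medskip
\textbf{Step 1. Integer weights.}
We construct a set $V$ of nodes, divided into pairs $\{a,\bar a\}$, and a family of links with feet in $V$ and weights $w_\theta\in\Z_{>0}$. The family contains a tripod, has multiplicities at most $m$, and satisfies the following conditions.
\begin{enumerate}
\item[(A)] We have $\sum w_\theta\nabla c_\theta=0$. At each node, the links that are segments have directions spanning $\R^n$.
\item[(B)] The function $\Psi(y,x)=\sum_{\theta\colon a\to b}w_\theta c_\theta(y_a,x_b)$ on $(\R^n)^V\times(\R^n)^V$ has positive definite Hessian at the point $y_a=x_a=a$.
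\item[(C)] Let $K_a=\sum_{\theta\colon a\to b}w_\theta\nabla_y^2c_\theta(a,b)$, where $a$ is fixed. For each pair there is a closed convex cone $\cC$, containing no line and with nonempty interior, such that $K_a^{-1}P_{a-\bar a}$ and $K_{\bar a}^{-1}P_{a-\bar a}$ map $\cC\setminus0$ into the interior of $\cC$. No vector of $\cC\setminus0$ is parallel to $a-\bar a$, or to a leg at $a$ or $\bar a$.
\end{enumerate}

Let $V_0$ be the set of nodes of the given frame, and choose real weights $w_\theta>0$ with $\sum w_\theta\nabla c_\theta=0$. The frame contains a tripod, since translations preserve the lengths of segments. We claim that the Hessian of $\sum w_\theta c_\theta$ is positive definite.

Suppose that $X\ne0$ is in its kernel. No segment between nodes turns, and the nodes are not collinear, so $X_a=\lambda a+v$ for some $\lambda\in\R$ and $v\in\R^n$. The legs of a tripod do not turn, so its center has velocity $\lambda o+v$. This velocity must be parallel to the spoke. Hence the lines of all spokes pass through $-v/\lambda$ or, if $\lambda=0$, are parallel to $v$. Infinitesimal rotations about that point, or translations orthogonal to $v$, then annihilate every $dc_\theta$. This contradicts tautness and proves the claim.

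Let $v_1,\dots,v_n$ be the standard basis. Choose $\kappa_1,\dots,\kappa_n>0$ so that, for each $a\in V_0$, the positive definite matrix
\[
\widehat K_a=K_a+2\sum_i\kappa_iP_{v_i}
\]
has simple spectrum. Any large multiple of a tuple of distinct positive numbers will do. Next choose a unit vector $u\notin\Z^n$ that, for every $a$, is orthogonal to no eigenvector of $\widehat K_a$ and to none of the vectors $\widehat K_av$, where $v$ runs over the $v_i$ and the directions of the legs at $a$.

The nonzero eigenvalues of $\widehat K_a^{-1}P_u$ are those of the compression of $\widehat K_a^{-1}$ to $u^\perp$. They are positive, and they are simple by strict interlacing. An eigenvector $\xi$ for the largest one satisfies $u\cdot\widehat K_a\xi=0$. So $\xi$ is parallel neither to $u$ nor to any of the vectors $v$. Let $\cC$ be a narrow cone around $\xi$ that is circular in an eigenbasis of $\widehat K_a^{-1}P_u$. It avoids the same directions, and this matrix maps $\cC\setminus0$ into its interior.

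For small $t>0$ take the nodes
\[
a+t(\sigma+\sigma_0u),\qquad a\in V_0,\quad\sigma\in\{0,1,2\}^n,\quad\sigma_0\in\{0,1\},
\]
and pair those that differ only in $\sigma_0$. On each translate of $V_0$ put a copy of the given links. Whenever two nodes differ only in the $i$th coordinate of $\sigma$, join them by a segment whose weight is $\kappa_i$ times its length. The total gradient is $O(t)$. The gradients of the links on each translate span $(\R^n)^{V_0}$, so a change of their weights by $O(t)$ gives (A). As $t\to0$, the matrix $K$ at a node coming from $a$ tends to $\widehat K_a$. This gives (C).

To check (B), let $(Y,X)$ be in the kernel of $\Hess\Psi$ and put $Z=Y-X$. If $a,b$ are joined by a short segment in the direction $v_i$, then $Y_a-X_b$ and $Y_b-X_a$ are multiples of $v_i$, and so is $Z_a+Z_b$. Each node belongs to a triple of nodes that are pairwise joined in this direction. Hence $Z_a$ is a multiple of every $v_i$, and $Z=0$. On each translate of $V_0$, the vector $X$ now lies in the kernel of a Hessian that is positive definite for small $t$ by the claim. So $X=Y=0$.

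Finally, (B) implies that the critical point in (A) is nondegenerate. It therefore persists when we replace the weights by nearby rational numbers. The remaining conditions are open, and they are unaffected when we clear denominators.

\medskip
\textbf{Step 2. Chains and hubs.}
Order each pair $(a,\bar a)$ and fix $\xi$ in the interior of its cone $\cC$. Let $\eta>0$ be small, depending only on the data of Step~1. A chain will have vertices of four \textit{kinds} $\kappa\in\{0,1,+,-\}$, lying near the points
\[
p_0=a,\qquad p_1=\bar a,\qquad p_\pm=a\pm\eta\xi .
\]
The \textit{links of kind} $\kappa$ are the links $\bar a\to b$ if $\kappa=1$, and the links $a\to b$ otherwise. Put $w_\theta^0=w_\theta^1=w_\theta$. Since the legs at $a$ span $\R^n$, there are real weights $w_\theta^\pm=w_\theta+O(\eta)$ for which $p_\pm$ is a critical point of $y\mapsto\sum_{\theta\colon a\to b}w_\theta^\pm c_\theta(y,b)$. Then, for every kind, $p_\kappa$ is a nondegenerate minimum of the corresponding sum.

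Let $L$ be a large integer. For each pair, each kind $\kappa$ and each link $\theta$ of that kind, create $\lfloor Lw_\theta^\kappa\rfloor$ symbols called \textit{sockets}. For a socket $r$, write $\theta(r)$ for its link and $b(r)$ for the second foot of that link. Give the sockets distinct integer labels $t_r$ so that the ratios
\[
(t_r-t_{r'})/(t_r-t_{r''})
\]
are different for different ordered triples of distinct sockets. Generic integers have this property. Fix a prime $q$, larger than twice the number of sockets, such that both the labels and the ratios remain distinct modulo $q$.

The \textit{hubs} are the elements $(b,l)$ of $V\times\Z_q$. Their positions $x=(x_{b,l})$ range over
\[
\Omega=\{x:\ |x_{b,l}-b|<L^{-1/2}\text{ for all }b,l\}.
\]
A \textit{type} $T$ consists of a pair $(a,\bar a)$ and of $\alpha,\beta\in\Z_q$ with $\beta\ne0$. To each socket $r$ of that pair it assigns the hub
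\[
h(T,r)=\bigl(b(r),\,\alpha+\beta t_r\bigr),
\]
and we say that $T$ \textit{uses} these hubs. Different sockets receive different hubs. Moreover,
\begin{equation}\label{eq:two}
\text{two different types use at most two common hubs.}
\end{equation}
Indeed, three common hubs give two triples of labels with the same ratio, so the triples coincide, and then so do the types. By the choice of $q$, for any two types and any $b$ there is a hub $(b,l)$ used by neither.

A \textit{chain} of type $T$ and size $k\ge1$ has vertices $y_0,\dots,y_{2k}$. The vertex $y_0$ has kind $+$, the vertex $y_{2k}$ has kind $-$, and any other $y_j$ has kind $j\bmod2$. Consecutive vertices are joined by segments of multiplicity one, which form the \textit{spine}. In addition, for each socket $r$ of its pair and kind, $y_j$ is joined to $x_{h(T,r)}$ by a copy of the link $\theta(r)$. We say that the segments of this copy \textit{belong to} $r$ and to the hub $h(T,r)$.

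The vertex $y_j$ of kind $\kappa$ is balanced exactly when it is a critical point of
\begin{equation}\label{eq:local}
y\mapsto W_\kappa(y;x)+|y-y_{j-1}|+|y-y_{j+1}|,\qquad W_\kappa(y;x)=\sum_rc_{\theta(r)}(y,x_{h(T,r)}).
\end{equation}
Here $r$ runs over the sockets of that pair and kind, and one term is omitted at each end of the chain. Let $x\in\Omega$, and let the even and odd vertices range over the closed balls of radius $2\eta|\xi|$ about $a$ and $\bar a$, respectively. For large $L$ the function~\eqref{eq:local} has a unique critical point $G_\kappa(y_{j-1},y_{j+1};x)$ in the relevant ball. It is analytic in its arguments, and as $L\to\infty$,
\begin{equation}\label{eq:G}
G_\kappa=p_\kappa+o(1),\qquad \frac{\partial G_\kappa}{\partial y_{j\pm1}}=O(1/L).
\end{equation}
For $\kappa\in\{0,1\}$ we have more precisely
\begin{equation}\label{eq:positive}
L\,|a-\bar a|\,\frac{\partial G_\kappa}{\partial y_{j\pm1}}=K_{p_\kappa}^{-1}P_{a-\bar a}+O(\eta)+o(1).
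\end{equation}
The derivative along a variation $X$ of the hubs is
\begin{equation}\label{eq:Gx}
\partial_xG_\kappa(X)=-\bigl(\nabla_y^2W_\kappa+O(1)\bigr)^{-1}\sum_r\nabla_y\nabla_zc_{\theta(r)}\,X_{h(T,r)},
\end{equation}
and the eigenvalues of $\nabla_y^2W_\kappa$ are comparable to $L$. All these estimates are uniform in $q$, $T$, $k$ and $x$.

By~\eqref{eq:G}, for large $L$ the equations $y_j=G_\kappa(y_{j-1},y_{j+1};x)$ define a contraction with constant at most $1/2$ in the supremum norm. So for each $x\in\Omega$ there is a unique chain of type $T$ and size $k$ with all its vertices balanced. From now on a chain means this one.

The same argument gives three \textit{infinite chains} of type $T$: one with a single end of kind $+$, one with a single end of kind $-$, and one with no end. The last is $2$-periodic by uniqueness. All chains depend analytically on $x$, since the iteration converges uniformly on a complex neighborhood of each point of $\Omega$. The contraction also gives the following locality property.
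\begin{enumerate}
\item[(D)] Take a vertex in each of two chains with the same $T$ and $x$. If the sequences of kinds agree up to distance $d$ from these vertices, then their positions differ by at most $C2^{-d}$.
\end{enumerate}

\medskip
\textbf{Step 3. Monotonicity.}
Call two segments \textit{related} if they come from chains of the same type and either both lie in the spine or both belong to the same socket. We show that, for every $x\in\Omega$, distinct related segments of a finite chain lie on different lines. We first prove that
\begin{equation}\label{eq:monotone}
y_j-y_{j+2s}\in\cC\setminus0\qquad\text{for }0\le j<j+2s\le2k .
\end{equation}

Fix $s$ and put $d_j=y_j-y_{j+2s}$ for $0\le j\le2k-2s$. By~\eqref{eq:G}, the first and the last of these vectors equal $\eta\xi+o(1)$, or $2\eta\xi+o(1)$ if $s=k$. So they lie in $\cC\setminus0$. For any other $j$, the vertices $y_j$ and $y_{j+2s}$ have the same kind. Subtracting their equations gives
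\[
d_j=B_jd_{j-1}+B_j'd_{j+1},
\]
where $B_j$ and $B_j'$ are averages of partial derivatives of $G_0$ or $G_1$. They have norm at most $1/4$. By~\eqref{eq:positive} and (C), they map $\cC\setminus0$ into itself if $\eta$ is small and $L$ is large. Iterating the identity writes $d_j$ as a convergent sum of vectors of $\cC\setminus0$, one for each walk from $j$ that stops on reaching the first or the last index. The cone is closed and convex and contains no line, so~\eqref{eq:monotone} follows.

Two different spine segments on one line would contain two different vertices of the same parity. Their difference would make an angle $O(\eta)$ with the line through $a$ and $\bar a$. This contradicts~\eqref{eq:monotone} and (C).

Now consider segments that belong to one socket. If they are copies of different segments of a tripod, they are not parallel. Otherwise their directions are $\nu(y_i)$ and $\nu(y_j)$ for one smooth function $\nu$ and two vertices of the same kind $\kappa\in\{0,1\}$. By Lemma~\ref{lem:link}(b), (C) and compactness, $|d\nu_{p_\kappa}(v)|\ge c|v|$ for all $v\in\cC$, with $c>0$ independent of $L$. Both vertices equal $p_\kappa+o(1)$, so~\eqref{eq:monotone} gives $\nu(y_i)\ne\nu(y_j)$ for large $L$. These two unit vectors are close to each other, so the segments are not parallel.

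\medskip
\textbf{Step 4. Equilibrium of the hubs.}
Let $\bar y_0,\bar y_1$ be the two vertices of the periodic chain of type $T$. Its length per period is
\[
e_T(x)=W_0(\bar y_0;x)+W_1(\bar y_1;x)+2|\bar y_0-\bar y_1| .
\]
This is the minimum of a convex function over $(\bar y_0,\bar y_1)$, so $e_T$ is convex. For positive numbers $\omega=(\omega_T)$ put $\Phi_\omega=\sum_T\omega_Te_T$, and let $\mathbf 1$ be the vector with all $\omega_T=1$. Put
\[
\mathcal E=\Bigl\{X\in(\R^n)^{V\times\Z_q}:\ \sum_lX_{b,l}=0\text{ for every }b\Bigr\}.
\]
We claim that, for $\omega$ in a ball about $\mathbf 1$, the function $\Phi_\omega$ has a nondegenerate minimum $x(\omega)\in\Omega$ that depends analytically on $\omega$, and that
\begin{equation}\label{eq:onto}
\text{the image of the derivative of }x(\omega)\text{ at }\omega=\mathbf 1\text{ contains }\mathcal E .
\end{equation}

Call $x$ \textit{symmetric} if $x_{b,l}$ does not depend on $l$. For symmetric $x$, the value $\Phi_{\mathbf 1}(x)$ is $q(q-1)L$ times the minimum over $y$ of
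\[
\Psi(y,x)+\frac2L\sum_{\text{pairs}}|y_a-y_{\bar a}| .
\]
By (A) and (B), this function has a critical point $(y^*,x^*)$ within $O(1/L)$ of the nodes, and $\Hess\Psi$ is positive definite there. The function $\Phi_{\mathbf 1}$ is invariant under the shift $l\mapsto l+1$. Its gradient at $x^*$ is therefore symmetric, and hence zero.

Let $X$ be in the kernel of $H=\Hess\Phi_{\mathbf 1}(x^*)$, and let $Y_{T,0},Y_{T,1}$ be the induced velocities of $\bar y_0,\bar y_1$. By convexity,
\[
(Y_{T,\kappa},X_{h(T,r)})\in\ker\Hess c_{\theta(r)}
\]
for every type $T$ and each of its sockets $r$ of kind $\kappa\in\{0,1\}$. Each link $a\to b$ has at least two such sockets, and a suitable type assigns to them any two prescribed hubs $(b,l)\ne(b,l')$. Subtracting and using Lemma~\ref{lem:link}, we find that $X_{b,l}-X_{b,l'}$ is parallel to every leg at $b$. So $X$ is symmetric. Choosing one type for each pair now gives a vector $(Y,X)$ in the kernel of $\Hess\Psi$, and $X=0$. Thus $H$ is positive definite, and the implicit function theorem gives $x(\omega)$, with $x(\mathbf 1)=x^*$.

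The image of its derivative is spanned by the vectors $H^{-1}\nabla e_T(x^*)$. Since $H$ commutes with the shift, $H\mathcal E=\mathcal E$. To prove~\eqref{eq:onto}, it is therefore enough to show that a vector $X$ orthogonal to all $\nabla e_T(x^*)$ is symmetric. For each pair, orthogonality says that
\[
\sum_rg_r\cdot X_{b(r),\,\alpha+\beta t_r}=0\qquad\text{for all }\alpha\text{ and all }\beta\ne0 .
\]
Here $r$ runs over the sockets of kinds $0$ and $1$, and $g_r=\nabla_zc_{\theta(r)}$ is a nonzero vector along the leg at the hub, independent of $\alpha$ and $\beta$. Let $\zeta\ne1$ be a $q$th root of unity and put $\widehat X_b=\sum_l\zeta^{-l}X_{b,l}$. Then
\[
\sum_r\bigl(g_r\cdot\widehat X_{b(r)}\bigr)\,\zeta^{\beta t_r}=0\qquad\text{for }\beta=1,\dots,q-1 .
\]
The numbers $\zeta^{t_r}$ are distinct, and there are fewer than $q$ of them. By Vandermonde's determinant all the coefficients vanish. As $r$ runs over the sockets of all pairs with $b(r)=b$, the vectors $g_r$ span $\R^n$ by (A). Hence $\widehat X_b=0$ for every $\zeta\ne1$, and $X$ is symmetric.

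\medskip
\textbf{Step 5. Unrelated segments.}
Let $E$ and $E'$ be unrelated segments of infinite chains of types $T$ and $T'$. We claim that they are not parallel at $x(\omega)$ for almost every $\omega$. Their directions $\nu$ and $\nu'$ are analytic in $\omega$. By~\eqref{eq:onto}, it suffices to find a variation $X\in\mathcal E$ at $x^*$ with $|\dot\nu|\ne|\dot\nu'|$. We may prescribe $X$ freely on the hubs used by $T$ or $T'$, because the sums over $l$ can be corrected on unused hubs. By~\eqref{eq:G}, a vertex of kind $\kappa$ has velocity
\begin{equation}\label{eq:velocity}
\partial_xG_\kappa(X)+O\bigl(L^{-1}\max_{\kappa'}\sup|\partial_xG_{\kappa'}(X)|\bigr).
\end{equation}

Suppose first that one of the segments, say $E$, belongs to a hub $h$ and the other does not belong to $h$. Give $h$ a unit velocity orthogonal to the leg at $h$ of the link containing $E$, and keep the other hubs of $T$ and $T'$ fixed. The sum in~\eqref{eq:Gx} has at most one nonzero term, so all vertices of both chains have velocity $O(1/L)$. Hence $|\dot\nu'|=O(1/L)$. On the other hand, Lemma~\ref{lem:link}(b) gives $|\dot\nu|\ge c-O(1/L)$, with $c>0$ independent of $L$.

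Otherwise both segments lie in spines, or both belong to the same hub. As they are unrelated, $T\ne T'$. Let $y_j$ be an endpoint of $E$ if $E$ lies in the spine, and the first foot of the link containing $E$ if not. Let $\kappa$ be its kind. Consider the sockets of $T$ of kind $\kappa$ whose links are segments and whose hubs are not used by $T'$. Give these hubs a common velocity $v$, and keep the other hubs of $T$ and $T'$ fixed. Then $\dot\nu'=0$, and the hub of $E$, if there is one, does not move.

By~\eqref{eq:two}, we have omitted at most two of the sockets of kind $\kappa$ whose links are segments. For a segment, $-\nabla_y\nabla_zc=P_{y-z}/|y-z|$. So, by (A), the sum in~\eqref{eq:Gx} equals $-Mv$ for a symmetric matrix $M$ with eigenvalues comparable to $L$. By~\eqref{eq:velocity}, a bounded choice of $v$ gives $y_j$ any prescribed unit velocity up to $O(1/L)$, while vertices of the other kinds have velocity $O(1/L)$. Prescribe a velocity orthogonal to $E$ if $E$ lies in the spine, and orthogonal to the leg at $y_j$ of its link if not. Consecutive vertices have different kinds, so $E$ turns in the first case. It turns in the second by Lemma~\ref{lem:link}(b). This proves the claim.

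The lower bounds on $L$ in Steps~2--5 depend only on the data of Step~1 and on $\eta$. We now fix $L$, and with it $q$. The infinite chains have countably many segments. So we can also fix $\omega$ such that no two unrelated segments of infinite chains are parallel at $x(\omega)$.

\medskip
\textbf{Step 6. Finite chains.}
For a large integer $R$, take one chain of each type $T$, of size $k_T=\lfloor R\omega_T\rfloor$. Let $\Lambda_R(x)$ be the total weighted length of these chains. Their vertices and the centers of their tripods are balanced. Hence the gradient of $\Lambda_R$ is the sum of the terms $\nabla_xW_\kappa(y_j;x)$, and the hubs are balanced exactly when it vanishes. By (D), a chain of size $k$ contributes $k\nabla e_T+O(1)$, uniformly in $k$ and $x$. Therefore
\[
R^{-1}\nabla\Lambda_R\to\nabla\Phi_\omega\qquad\text{uniformly on }\Omega .
\]
Since $x(\omega)$ is a strict minimum of $\Phi_\omega$, the functions $\Lambda_R$ have critical points $x^R\to x(\omega)$. Consider the family of all segments of the chains at $x^R$. It is balanced at every point of $\cB$, its multiplicities are at most $m$, and the number of its spokes tends to infinity with $R$.

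Related segments lie on different lines by Step~3. Suppose that two unrelated segments are parallel for infinitely many $R$. Pass to a subsequence along which, for each of the two, the type, the socket (if any), the place in its link and the parity of its position are constant. We may also assume that each of them either stays at a fixed distance from one end of its chain or moves away from both ends. By (D), the two segments converge to unrelated segments of infinite chains at $x(\omega)$. The limits are parallel, contrary to the choice of $\omega$. So for large $R$ no two segments lie on the same line.
\end{proof}

\begin{proof}[Proof of Main Theorem]
In (i), put $m=1$ and choose $O\in U$ on no line through two points of $S$. In (ii), let $U$ be the interior of the triangle. If all its angles are less than $2\pi/3$, let $O$ be the Fermat point. Otherwise let $\psi\in[2\pi/3,\varphi_m)$ be the largest angle, and take $O$ on its bisector close to the vertex. The three angles $A_iOA_j$ are then close to $\psi$, $\pi-\psi/2$ and $\pi-\psi/2$. Since $\varphi_m>2\pi/3$, the hypothesis of Proposition~\ref{prop:frame} holds in every case.

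Choose a ball $\cB\subset U\setminus S$ centered at $O$, so small that the sets $\conv(\{A\}\cup\cB)$, $A\in S$, intersect one another only inside $U$, and each of them contains just one point of $S$. Apply Propositions~\ref{prop:frame} and~\ref{prop:split}. Any two of the resulting segments have at most one common point. Subdividing them at these points gives an embedded graph with multiplicities at most $m$ that satisfies~\eqref{eq:balance} outside $S$. Its vertices outside $S$ lie in $U$, and they have degree at least $3$ because no two of the segments are collinear. We thus obtain geodesic multinets, and in (i) geodesic nets, with arbitrarily many edges ending in $S$. Lemma~\ref{lem:irreducible} completes the proof.
\end{proof}

\end{document}
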